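\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\oo}{\mathcal O}
\newcommand{\Det}{{\mathcal D}et}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cauchy kernels, the determinant central extension\\ and Riemann--Roch for circle fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be the semidirect product of the group of invertible analytic functions on the circle and the group of its orientation preserving analytic diffeomorphisms. D.~V.~Osipov expressed the $12$th power of the determinant central extension of $\g$ through the Beilinson--Deligne pairing. From this he deduced the equality $12\,[\Det(L)]=6\,\pi_*(c_1(L)^2)$ for a line bundle $L$ on a fibration $\pi:M\to B$ in oriented circles. We give short, mutually independent proofs of both theorems, and each proof gives more than the original statement. For the first theorem we write down the coboundary and check it with two Taylor coefficients of a Cauchy kernel. This answers a question of Osipov. For the second we reduce the structure group to a three-dimensional Lie group and obtain $2\,[\Det(L)]=\pi_*(c_1(L)^2)$ in $H^3(B,\Z)$.
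\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The group $\g$}

Let $\h$ be the ring of complex-valued analytic functions on the unit circle $S^1\subset\C$. Laurent expansion splits it as $\h_-\oplus\h_+$, where $\h_+$ involves the powers $z^j$ with $j\ge0$. Let $P$ be the projection onto $\h_+$. We write $\nu(m)$ for the winding number of a function $m$ in the group of units $\h^*$, and ${}'$ for $d/dz$.

Following Osipov~\cite{O}, consider the Lie group
$$
\g=\h^*\rtimes{\rm Diff}^+_{\rm hol}(S^1),
$$
whose second factor consists of the orientation preserving analytic diffeomorphisms. Its charts are spaces of analytic functions with the inductive limit topology. We identify $g=(m,f)\in\g$ with the operator
$$
gh=m\cdot(h\circ\phi),\qquad\text{where }\phi=\phi_g=f^{-1},
$$
and put $g_{++}=Pg|_{\h_+}$. The identity component $\g^0$ is given by $\nu(m)=0$, and $\g=\g^0\rtimes\Z$, where $\Z$ is generated by multiplication by $z$.

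\subsection{Two central extensions}

Let $H^2_{\rm sm}(\g,\C^*)$ be the group of smooth $2$-cocycles modulo coboundaries of smooth functions. It classifies the central extensions of $\g$ by $\C^*$ that have a smooth section. We compare two of its elements.

The first is the class of the determinant central extension $\widetilde\g$, whose definition is recalled in Section~\ref{sec-det}. Over $\g^0$ it has the cocycle
\begin{equation}\label{def-D}
D(g,k)=\det\bigl(g_{++}\,k_{++}\,((gk)_{++})^{-1}\bigr).
\end{equation}

The second comes from the pairing of Beilinson and Deligne~\cite{Be}, \cite[\S~2.7]{De},
$$
{\mathbb T}(m_1,m_2)=\exp\Bigl(\frac1{2\pi i}\int_{x_0}^{x_0}\log m_1\,\frac{dm_2}{m_2}\Bigr)\,m_2(x_0)^{-\nu(m_1)},
$$
where the integral goes once round $S^1$. This pairing is independent of $x_0$, bimultiplicative, and invariant under orientation preserving diffeomorphisms. So two smooth $1$-cocycles $\lambda_1,\lambda_2:\g\to\h^*$ give a smooth $2$-cocycle
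$$
\langle\lambda_1,\lambda_2\rangle(g,k)={\mathbb T}\bigl(\lambda_1(g),\,\lambda_2(k)\circ\phi_g\bigr).
$$
With $\Lambda(g)=m$ and $\Omega(g)=\phi'$, put
$$
R=\langle\Lambda,\Lambda\rangle^{6}\cdot\langle\Lambda,\Omega\rangle^{-6}\cdot\langle\Omega,\Omega\rangle .
$$

\subsection{Comparison of the extensions}

The local Deligne--Riemann--Roch theorem of \cite[Theorem~9.3]{O} is the equality
\begin{equation}\label{local-RR}
[\widetilde\g]^{12}=[R]\quad\text{in }H^2_{\rm sm}(\g,\C^*).
\end{equation}
Its proof in~\cite{O} develops a method of Segal~\cite{Se}. One compares the Lie algebra cocycles, and then uses a monodromy exact sequence to show that an extension of $\g^0$ is determined by its Lie algebra class and its restriction to a subgroup with the same fundamental group. The construction of $D$ there uses the uniformization theorem and a theory of kernels and determinants on Silva spaces. The coboundary is not produced, and \cite[Remark~9.2]{O} asks for it.

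We prove~\eqref{local-RR} by exhibiting this coboundary. For $g\in\g^0$ put
\begin{equation}\label{def-aF}
a_+=g_{++}^{-1}(1),\qquad F_+=\frac{g_{++}^{-1}(z)}{a_+},\qquad a_-=ga_+,\qquad F_-=F_+\circ\phi .
\end{equation}
A single contour integral~\eqref{def-tau} in these four functions defines a number $\tau(g)$, and Theorem~\ref{th-cocycle} states that
$$
D(g,k)^{12}=R(g,k)\,\frac{\tau(g)\,\tau(k)}{\tau(gk)},\qquad g,k\in\g^0 .
$$
Both sides are cocycles, so it is enough to compare their first derivatives in $k$ at $k=1$. No Lie algebra cohomology, fundamental groups or classification of extensions are needed. We also construct $D$ anew, from the argument principle and the ordinary Fredholm determinant, so that no result of~\cite{O} is assumed.

Several ideas come from earlier work. The equation $g_{++}h=y$ is Haseman's boundary problem, whose treatment by integral equations and conformal welding is classical; see~\cite{Ka} for references. For diffeomorphisms alone, Neretin~\cite[\S~4.10]{Ne} and Alekseev, Shatashvili and Takhtajan~\cite{AST} related determinant cocycles to integrals over the welding factors, and $\tau$ is an integral of this kind. Reading the Riemann--Roch coefficients from a kernel near the diagonal goes back to Beilinson and Schechtman~\cite{BS}. Related Fredholm determinants are evaluated by variation in \cite{TT} and \cite{MW}. The short passage from $\g^0$ to $\g$ is Osipov's argument.

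\subsection{Circle fibrations}

Let $\pi:M\to B$ be a smooth fibration in oriented circles and $L$ a complex line bundle on $M$. The transition functions of $L$ over $B$ can be taken in $\g$. The obstruction to lifting them to $\widetilde\g$ is the class $[\Det(L)]\in H^3(B,\Z)$ of the determinant gerbe. In Theorem~\ref{th-top} we prove that
\begin{equation}\label{top-RR}
2\,[\Det(L)]=\pi_*\bigl(c_1(L)\cup c_1(L)\bigr)\quad\text{in }H^3(B,\Z).
\end{equation}
With complex coefficients this is due to Bressler, Kapranov, Tsygan and Vasserot~\cite{BKTV}. Multiplied by $6$, it is \cite[Theorem~11.1]{O}, which is derived there from~\eqref{local-RR} by means of Deligne cohomology and a comparison of spectral sequences.

Our proof does not use~\eqref{local-RR}. For a product fibration both sides are visibly the same cup product (compare the index gerbes in~\cite{HM}). The Gysin sequence of a universal bundle reduces the general case to this one.

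\subsection{Organization of the paper}

Section~\ref{sec-ker} introduces the kernel used throughout. Section~\ref{sec-weld} inverts $g_{++}$, and Section~\ref{sec-det} constructs $\widetilde\g$. Equality~\eqref{local-RR} is proved in Section~\ref{sec-twelve}. Equality~\eqref{top-RR} is proved in Section~\ref{sec-top}, which does not depend on Section~\ref{sec-twelve}.

\section{Operators with smooth kernels}\label{sec-ker}

Let $L^2=L^2(S^1)$, and let $L^2_+$ be the closure of $\h_+$. The operators $P$ and $g\in\g$ are bounded on $L^2$. We identify a kernel $N(z,\zeta)\in C^\infty(S^1\times S^1)$ with the operator
$$
(Nh)(z)=\frac1{2\pi i}\oint N(z,\zeta)\,h(\zeta)\,d\zeta .
$$
We use the following standard facts; see \cite[Ch.~3]{Si} for traces and determinants and \cite{Ha} for smooth maps.
\begin{itemize}
\item An operator with a smooth kernel is of trace class and depends continuously on the kernel in the trace norm. Its trace is $\frac1{2\pi i}\oint N(\zeta,\zeta)\,d\zeta$.
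\item The function $\det(1+T)$ of a trace class operator $T$ is holomorphic, with differential $\tr$ at $T=0$. It is multiplicative, invariant under conjugation, and nonzero when $1+T$ is invertible. It is the limit of the determinants of the finite sections of $1+T$ in any orthogonal basis.
\item Products, quotients and compositions of $C^\infty$ functions, and inversion of diffeomorphisms, are smooth operations in the $C^\infty$ topology.
\end{itemize}
The inclusion $\h\subset C^\infty(S^1)$ is continuous, so $m$ and $\phi$ are smooth $C^\infty(S^1)$-valued functions of $g\in\g$.

Let $m\in\h^*$, and let $\phi\in\h$ be any function that is injective on $S^1$ and has $\phi'\ne0$ there. Define
\begin{equation}\label{def-N}
N_{m,\phi}(z,\zeta)=\frac{m(z)}{m(\zeta)}\,\frac{\phi'(\zeta)}{\phi(\zeta)-\phi(z)}-\frac1{\zeta-z}.
\end{equation}
When $m$ and $\phi$ come from $g\in\g$, we write $N_g$.

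\begin{lemma}\label{lem-kernel}
The kernel $N_{m,\phi}$ is holomorphic near $S^1\times S^1$, so it maps $L^2$ to $\h$. It depends smoothly on $(m,\phi)$ in the $C^\infty$ topologies. For $g\in\g$,
\begin{equation}\label{conj-P}
gPg^{-1}=P+N_g .
\end{equation}
\end{lemma}

\begin{proof}
On functions vanishing on the diagonal, division by $\zeta-z$ preserves analyticity and is a continuous linear operation in the $C^\infty$ topology. The function $J=(\phi(\zeta)-\phi(z))/(\zeta-z)$ has no zeros on $S^1\times S^1$ and equals $\phi'$ on the diagonal. The first two assertions now follow from
$$
N_{m,\phi}=\frac1{\zeta-z}\Bigl(\frac{m(z)\,\phi'(\zeta)}{m(\zeta)\,J(z,\zeta)}-1\Bigr).
$$

For $h\in\h$ and $z\in S^1$ we have $Ph(z)=\frac1{2\pi i}\oint h(\eta)\,d\eta/(\eta-z)$, with the contour just outside $S^1$. An orientation preserving $\phi$ takes such contours to such contours. Substituting $\eta=\phi(\zeta)$, we see that $gPg^{-1}$ is given on such a contour by the first term of~\eqref{def-N}. After subtracting $P$ we may move the contour to $S^1$.
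\end{proof}

\section{The operator $g_{++}$ and conformal welding}\label{sec-weld}

In this section $g\in\g^0$. Zeros are counted with multiplicity.

\subsection{Invertibility of $g_{++}$}

\begin{lemma}\label{lem-zeros}
Let $h\in\h_+$, and suppose that $gh=\sum_{j\le n}c_jz^j$ with $c_n\ne0$. Then
$$
\#\{\text{zeros of }h\text{ in }|z|\le1\}+\#\{\text{zeros of }gh\text{ in }1<|z|<\infty\}=n .
$$
In particular, $n\ge0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the circle $|z|=1+\varepsilon$ with $\varepsilon>0$ small. The winding number of $gh$ along $\gamma$ is $n$ minus the second summand. Since $\nu(m)=0$, it is also the winding number of $h$ along $\phi(\gamma)$, which is the first summand.
\end{proof}

\begin{prop}\label{prop-inv}
The operator $g_{++}$ is bijective both on $L^2_+$ and on $\h_+$. For fixed $y\in\h_+$, the map $g\mapsto g_{++}^{-1}y$ from $\g^0$ to $C^\infty(S^1)$ is smooth.
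\end{prop}

\begin{proof}
By~\eqref{conj-P}, on $L^2_+$ we have
\begin{equation}\label{parametrix}
g_{++}(g^{-1})_{++}=1+PN_g,\qquad (g^{-1})_{++}\,g_{++}=1+PN_{g^{-1}} .
\end{equation}
So a solution $h\in L^2_+$ of $g_{++}h=y$ satisfies
\begin{equation}\label{regularity}
h=Pg^{-1}y-PN_{g^{-1}}h ,
\end{equation}
and is analytic whenever $y$ is. If $y=0$, then $gh\in\h_-$, and Lemma~\ref{lem-zeros} forces $h=0$. Thus $g_{++}$ is injective, and so is $(g^{-1})_{++}$. By the Fredholm alternative both operators~\eqref{parametrix} are invertible. Hence so is $g_{++}$.

Finally, $h=(1+PN_{g^{-1}})^{-1}Pg^{-1}y$ is a smooth $L^2_+$-valued function of $g$. By~\eqref{regularity} it is then smooth with values in $C^\infty(S^1)$.
\end{proof}

\subsection{Welding and the Cauchy integral}

Formulas~\eqref{def-aF} now make sense. We also put $Q=g_{++}^{-1}Pg$, which is a projection of $L^2$ onto $L^2_+$.

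\begin{prop}\label{prop-weld}
\begin{enumerate}
\item On the disk $|z|\le1$ the functions $a_+$ and $F_+'$ are holomorphic and have no zeros, and $F_+$ is injective. On the disk $1\le|z|\le\infty$ the functions $a_-$ and $F_-'$ are holomorphic and have no zeros.
\item We have $Q=P+N_{a_+,F_+}$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Since $a_-=ga_+\in1+\h_-$, Lemma~\ref{lem-zeros} with $n=0$ gives the claims about $a_\pm$. For $c\in\C$ the function $a_+(F_+-c)=g_{++}^{-1}(z-c)$ lies in $\h_+$, and
$$
g\bigl(a_+(F_+-c)\bigr)=a_-(F_--c)\in z-c+\h_- .
$$
Apply the lemma with $n=1$. It shows that each value $c$ is taken exactly once, with multiplicity one, either by $F_+$ in $|z|\le1$ or by $F_-$ in $1<|z|<\infty$. Moreover $F_-=F_+\circ\phi$ near $S^1$ and $F_-=z+O(1)$ at infinity. This gives the claims about $F_\pm$. It also shows that $F_-(\eta)\neq F_+(z)$ for $|z|<1\le|\eta|$.

2. By part 1, $N=N_{a_+,F_+}$ is holomorphic for $|z|,|\zeta|\le1$. So for $h\in\h$ and $|z|<1$,
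\begin{align*}
\bigl((P+N)h\bigr)(z)
&=\frac{a_+(z)}{2\pi i}\oint\frac{h(\zeta)}{a_+(\zeta)}\,\frac{F_+'(\zeta)\,d\zeta}{F_+(\zeta)-F_+(z)}\\
&=\frac{a_+(z)}{2\pi i}\oint\frac{(gh)(\eta)}{a_-(\eta)}\,\frac{F_-'(\eta)\,d\eta}{F_-(\eta)-F_+(z)},
\end{align*}
where $\zeta=\phi(\eta)$. If $h\in\h_+$, the first line equals $h(z)$ by the residue theorem. If $gh\in\h_-$, the second line is zero, because its integrand is holomorphic for $|\eta|\ge1$ and is $O(\eta^{-2})$. Any $h\in\h$ is the sum of $Qh\in\h_+$ and $h-Qh\in g^{-1}\h_-$. Hence $(P+N)h=Qh$ on $\h$, and by density on $L^2$.
\end{proof}

\section{The determinant central extension}\label{sec-det}

\begin{prop}\label{prop-D}
Formula~\eqref{def-D} defines a smooth $2$-cocycle on $\g^0$. With $Q=g_{++}^{-1}Pg$,
\begin{equation}\label{D-ratio}
D(g,k)=\frac{\det(1+PN_k)}{\det(1+QN_k)} .
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{conj-P}, on $L^2_+$ we have
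$$
k_{++}(k^{-1})_{++}=1+PN_k,\qquad (gk)_{++}(k^{-1})_{++}=Pg(1+N_k)=g_{++}(1+QN_k).
$$
So the operator in~\eqref{def-D} equals $g_{++}(1+PN_k)(1+QN_k)^{-1}g_{++}^{-1}$. It therefore has a determinant, given by~\eqref{D-ratio}. As $P$ and $Q$ have image $L^2_+$, the determinants may equally be taken on $L^2$. They are smooth in $(g,k)$ by Lemma~\ref{lem-kernel} and Propositions~\ref{prop-inv} and~\ref{prop-weld}. The cocycle identity follows from the multiplicativity and conjugation invariance of $\det$.
\end{proof}

We recall the definition of $\widetilde\g$ from \cite[\S\S~6, 7]{O}, in the Hilbert space language of \cite[\S~6.6]{PS}. Take the group of pairs $(g,r)\in\g^0\times{\rm GL}(L^2_+)$ with $r-g_{++}$ of trace class, and divide by the pairs $(1,r)$ with $\det r=1$. The result $\widetilde\g^0$ is a central extension of $\g^0$ by $\C^*$, where $(1,r)$ is identified with $\det r$. The section $\sigma(g)=(g,g_{++})$ satisfies $\sigma(g)\sigma(k)=D(g,k)\sigma(gk)$ and defines the smooth structure.

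Using $L^2_+=\C\oplus zL^2_+$, lift conjugation by $z$ to the automorphism
$$
(g,r)\longmapsto(zgz^{-1},\,1\oplus zrz^{-1})
$$
of $\widetilde\g^0$. The \emph{determinant central extension} is $\widetilde\g=\widetilde\g^0\rtimes\Z$, where the generator $\tilde z$ of $\Z$ acts by this automorphism.

The operator $zg_{++}z^{-1}$ is the compression of $A=(zgz^{-1})_{++}$ to $zL^2_+$. By Cramer's rule, $\det\bigl((1\oplus zg_{++}z^{-1})A^{-1}\bigr)$ is the corner entry of $A^{-1}$. Hence
\begin{equation}\label{conj-z}
\tilde z\,\sigma(g)\,\tilde z^{-1}=(A^{-1}1)(0)\cdot\sigma(zgz^{-1}).
\end{equation}
The scalar factor is smooth in $g$ by Proposition~\ref{prop-inv}. So $\widetilde\g$ is a Lie group with the smooth section $gz^n\mapsto\sigma(g)\tilde z^n$. For constant functions $c,c_1,c_2\in\C^*\subset\h^*$ we get
\begin{equation}\label{constants}
\sigma(c_1)\sigma(c_2)=\sigma(c_1c_2),\qquad \tilde z\,\sigma(c)\,\tilde z^{-1}=c^{-1}\cdot\sigma(c).
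\end{equation}

\begin{nt}
In \cite[\S~5.2]{O} the operators act on $\h_+$, and their determinants are the Fredholm determinants of analytic kernels on a circle $|z|=1+\varepsilon$. The monomials are orthogonal on that circle as well as on $S^1$. So in both settings a determinant is the limit of the same minors in the basis $1,z,z^2,\dots$. The cocycle $D$ and the factor in~\eqref{conj-z} are therefore those of~\cite{O}, and $\widetilde\g$ is the same extension.
\end{nt}

\section{The twelfth power of the determinant central extension}\label{sec-twelve}

\subsection{The function $\tau$}

For pairs $U=(U_1,U_2)$ and $V=(V_1,V_2)$ of smooth functions on $S^1$, taken modulo constants, define the bilinear form
$$
\rho(U,V)=\frac1{2\pi i}\oint\bigl(6\,U_1\,dV_1-6\,U_1\,dV_2+U_2\,dV_2\bigr).
$$
It is invariant under orientation preserving changes of variable. It vanishes if all four functions have only nonnegative Fourier modes, or if all four have only nonpositive ones.

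For $g\in\g^0$ we have $\nu(\phi')=0$, because $z\phi'/\phi>0$ on $S^1$. So the pair $v(g)=(\log m,\log\phi')$ is defined modulo constants, and on $\g^0$
\begin{equation}\label{R-rho}
v(gk)=v(g)+v(k)\circ\phi_g,\qquad R(g,k)=\exp\rho\bigl(v(g),\,v(k)\circ\phi_g\bigr).
\end{equation}

Put $V_\pm(g)=(\log a_\pm,\log F_\pm')$. By Proposition~\ref{prop-weld}, $V_+(g)$ has only nonnegative modes and $V_-(g)$ only nonpositive ones. By~\eqref{def-aF},
\begin{equation}\label{jump}
V_-(g)=v(g)+V_+(g)\circ\phi_g .
\end{equation}
Define
\begin{equation}\label{def-tau}
\tau(g)=\exp\Bigl(-\rho\bigl(V_-(g),\,V_+(g)\circ\phi_g\bigr)\Bigr).
\end{equation}
This is a smooth function on $\g^0$ by Proposition~\ref{prop-inv}. We have $V_\pm(1)=0$ and $\tau(1)=1$.

\subsection{An identity of cocycles on $\g^0$}

\begin{Th}\label{th-cocycle}
For all $g,k\in\g^0$,
\begin{equation}\label{main-id}
D(g,k)^{12}=R(g,k)\,\frac{\tau(g)\,\tau(k)}{\tau(gk)} .
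\end{equation}
\end{Th}

\begin{proof}
Fix $g$ and a smooth path $k_s$ in $\g^0$ with $k_0=1$, acting by $k_sh=m_s\cdot(h\circ\phi_s)$. All derivatives in $s$ are taken at $s=0$, and a dot denotes such a derivative. Put
$$
u=\dot m_s,\qquad w=\dot\phi_s,\qquad p=\frac{a_+'}{a_+},\qquad q=\frac{F_+''}{F_+'},
$$
where $a_+$ and $F_+$ belong to $g$. We show that along $k=k_s$ both sides of~\eqref{main-id} have the logarithmic derivative
$$
\Theta=\frac1{2\pi i}\oint\Bigl(u\,(12p-6q)+w\,(6p^2-6pq+q^2+6p'-2q')\Bigr)dz .
$$

\emph{Step 1: the left side.}
Let $X=u+w\,d/dz$ and $N=N_{a_+,F_+}=Q-P$. Since $P$ and $Q$ are projections onto the same space, $PN=N$ and $NP=0$. By~\eqref{conj-P}, the derivative of $N_{k_s}$ acts on smooth functions as $[X,P]$. So~\eqref{D-ratio} gives
$$
\frac d{ds}\log D(g,k_s)=-\tr\bigl([X,P]N\bigr)=-\tr(XN)+\tr(PXN).
$$
The operator $XN$ has the smooth kernel $(u(z)+w(z)\partial_z)N(z,\zeta)$. Hence $\tr(PXN)=\tr(XNP)=0$, and
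\begin{equation}\label{dlogD}
\frac d{ds}\log D(g,k_s)=-\frac1{2\pi i}\oint\bigl(uN+w\,\partial_zN\bigr)\big|_{z=\zeta}\,d\zeta .
\end{equation}
Put $z=\zeta+\varepsilon$. Taylor's formula gives, with coefficients evaluated at $\zeta$,
\begin{align*}
\frac{a_+(z)}{a_+(\zeta)}&=1+p\,\varepsilon+\frac{p^2+p'}2\,\varepsilon^2+O(\varepsilon^3),\\
\frac{\varepsilon\,F_+'(\zeta)}{F_+(z)-F_+(\zeta)}&=1-\frac q2\,\varepsilon+\frac{q^2-2q'}{12}\,\varepsilon^2+O(\varepsilon^3).
\end{align*}
By~\eqref{def-N} the product of these two series is $1-\varepsilon N(z,\zeta)$. Therefore
$$
-12\,N(z,\zeta)=(12p-6q)+(6p^2-6pq+q^2+6p'-2q')\,\varepsilon+O(\varepsilon^2),
$$
and $12$ times~\eqref{dlogD} equals $\Theta$.

\emph{Step 2: the right side.}
Put $V_s=V_+(gk_s)$ and $W_s=V_-(gk_s)\circ\phi_g^{-1}$, and write $V=V_0$, $W=W_0$. Since $\phi_{gk_s}=\phi_s\circ\phi_g$, formulas \eqref{R-rho}--\eqref{def-tau} become
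\begin{gather*}
W_s=(W-V)+v(k_s)+V_s\circ\phi_s,\\
\log R(g,k_s)=\rho\bigl(W-V,\,v(k_s)\bigr),\qquad
-\log\tau(gk_s)=\rho(W_s,\,V_s\circ\phi_s).
\end{gather*}
The derivative of $v(k_s)$ is $\xi=(u,w')$. By the first formula, the derivative of $V_s\circ\phi_s$ is $\dot V+wV'=\dot W-\xi$. The vanishing properties of $\rho$ give $\rho(\dot V,V)=0$ and, after the change of variable $\phi_g$, also $\rho(W,\dot W)=0$. Hence
$$
-\frac d{ds}\log\tau(gk_s)=\rho(\dot W,V)+\rho(W,\dot W-\xi)=\rho(\xi+wV',V)-\rho(W,\xi).
$$
For $g=1$ we have $V=W=0$, so $\frac d{ds}\log\tau(k_s)=0$. Now add $\frac d{ds}\log R(g,k_s)=\rho(W-V,\xi)$. The terms with $W$ cancel, and the logarithmic derivative of the right side of~\eqref{main-id} is
$$
\rho(\xi,V)-\rho(V,\xi)+\rho(wV',V).
$$
As $V'=(p,q)$, this equals
$$
\frac1{2\pi i}\oint\Bigl((6up-6uq+w'q)+(6up-6w'p+w'q)+w\,(6p^2-6pq+q^2)\Bigr)dz .
$$
Integrating the terms with $w'$ by parts, we obtain $\Theta$.

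\emph{Step 3.}
Let $E$ be the ratio of the two sides of~\eqref{main-id}. It is a smooth $2$-cocycle with $E(g,1)=1$. We have shown that $\frac d{ds}E(g,k_s)=0$ for every $g$ and every path $k_s$ through $1$. By the cocycle identity
$$
E(g,kk_s)=E(g,k)\,E(gk,k_s)\,E(k,k_s)^{-1},
$$
the function $E(g,\cdot)$ has zero derivative at every point $k$. Since $\g^0$ is connected, $E=1$.
\end{proof}

\begin{nt}
The polynomial $(6p^2-6pq+q^2)/12$ in Step~1 is the coefficient of $\varepsilon^2$ in $e^{p\varepsilon}\cdot q\varepsilon/(e^{q\varepsilon}-1)$. So the two factors of the Cauchy kernel play the roles of the Chern character and the Todd class.
\end{nt}

\subsection{Equivalence of the extensions of $\g$}

\begin{Th}\label{th-local}
In $H^2_{\rm sm}(\g,\C^*)$ we have
$$
[\widetilde\g]^{12}=\bigl[\langle\Lambda,\Lambda\rangle^{6}\cdot\langle\Lambda,\Omega\rangle^{-6}\cdot\langle\Omega,\Omega\rangle\bigr].
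$$
\end{Th}

\begin{proof}
We argue as in \cite[\S\S~7.2, 7.3]{O}. Let $\widehat\g$ be an extension with class $[\widetilde\g]^{12}[R]^{-1}$. By Theorem~\ref{th-cocycle} it has a smooth splitting homomorphism $S$ over $\g^0$. Choose $\hat z\in\widehat\g$ over $z$. Then
$$
\chi(g)=\hat z\,S(g)\,\hat z^{-1}\,S(zgz^{-1})^{-1}
$$
is a smooth homomorphism $\g^0\to\C^*$, so its differential vanishes on commutators.

Write $z=e^{i\theta}$ and $\partial=d/d\theta$. The Lie algebra of $\g^0$ consists of the operators $u+w\partial$ with $u$ complex-valued, $w$ real-valued, and both analytic. Commutators with $\partial$ give all elements for which $u$ and $w$ have mean zero. The commutators
$$
[\cos\theta\,\partial,\ \sin\theta\,(c+r\partial)]=c\cos^2\theta+r\partial,\qquad c\in\C,\ r\in\R,
$$
give all values of the two means. So commutators span the Lie algebra, and $\chi=1$. Therefore $gz^n\mapsto S(g)\hat z^n$ is a smooth homomorphism that splits $\widehat\g$.
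\end{proof}

\section{The determinant gerbe and the topological Riemann--Roch theorem}\label{sec-top}

\subsection{The gerbe and the Gysin map}

Cohomology has integer coefficients unless a sheaf is shown. Let $\oo^*$ be the sheaf of $\C^*$-valued functions, and let $\delta:H^j(\,\cdot\,,\oo^*)\to H^{j+1}(\,\cdot\,)$ be the connecting map of the exponential sequence. The integral class of a smooth cocycle is the same whether we work with smooth or with continuous functions. For a class $y$ with coefficients in $\oo^*$ and an integral class ${\bf n}$ of degree $1$, the Leibniz rule gives, in additive notation,
\begin{equation}\label{Leibniz}
\delta(y\cup{\bf n})=\delta y\cup{\bf n},\qquad \delta({\bf n}\cup y)=-{\bf n}\cup\delta y .
\end{equation}

Let $\pi:M\to B$ be a fibration in oriented circles and $L$ a complex line bundle on $M$. As in \cite[\S~11]{O}, identify $L\to M$ with $\C\times S^1\times U_\alpha\to S^1\times U_\alpha$ over the members of an open cover $\{U_\alpha\}$ of $B$, so that the transition functions are smooth maps $\psi_{\alpha\beta}:U_\alpha\cap U_\beta\to\g$. Any such choice is allowed below. If $\tilde\psi_{\alpha\beta}$ are lifts to $\widetilde\g$, then by definition
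$$
[\Det(L)]=\delta\bigl[\tilde\psi_{\alpha\beta}\,\tilde\psi_{\beta\gamma}\,\tilde\psi_{\alpha\gamma}^{-1}\bigr]\in H^3(B).
$$

The Gysin map $\pi_*:H^j(M)\to H^{j-1}(B)$ has the sign of \cite[\S~10.2]{O}, for which $\pi_*\delta$ is induced by the winding number along the fibres. For $M=S^1\times B$ this means that
\begin{equation}\label{Gysin-sign}
\pi_*(\delta z\cup\pi^*y)=y,\qquad \pi_*\pi^*y=0,\qquad y\in H^*(B).
\end{equation}

\subsection{Reduction of the structure group}

Consider the subgroups
$$
K_0=\{cz^n\mid c\in\C^*,\ n\in\Z\}\subset\h^*,\qquad K=K_0\rtimes{\rm U}(1)\subset\g,
$$
where ${\rm U}(1)$ is the group of rotations. The Lie group $K$ has dimension three and acts transitively on $S^1$ with stabilizer $K_0$. The exponent $n$ identifies both $\pi_0(K)$ and $\pi_0(K_0)$ with $\Z$.

\begin{lemma}\label{lem-reduction}
The trivializations can be changed by smooth maps $U_\alpha\to\g$ so that all $\psi_{\alpha\beta}$ take values in $K$.
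\end{lemma}

\begin{proof}
Each trivialization provides a length element $d\theta$ on the fibres of $\pi$ and a trivial connection on $L$ along them. Average these with a partition of unity on $B$. We obtain a length element $\mu$ of total length $2\pi$ on every fibre, and a connection $\nabla$ on $L$ along the fibres.

Over $U_\alpha$ write $\mu=(1+\partial\varphi)\,d\theta$, where $\varphi$ has mean zero on each fibre, and take $\theta+\varphi$ as the new angle. In the new angle write $\nabla=d+(\ell+\partial\chi)\,d\theta$, where $\ell$ is constant and $\chi$ has mean zero on each fibre, and multiply the frame of $L$ by $e^{-\chi}$. Both changes are smooth maps $U_\alpha\to\g$, since they are built from the $\psi_{\alpha\beta}$ by group operations, derivatives, locally finite linear combinations, primitives and exponentials.

Now $\mu=d\theta$ and $\nabla=d+\ell_\alpha\,d\theta$ in every trivialization. So each $\psi_{\alpha\beta}=(m,f)$ has a rotation as $f$, and $\partial m/m$ is constant on each fibre. Hence $m=cz^n$.
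\end{proof}

\begin{nt}
The same averaging applies to arbitrary $C^\infty$ trivializations. It therefore also shows that transition functions with values in $\g$ always exist.
\end{nt}

\subsection{The Riemann--Roch formula}

\begin{Th}\label{th-top}
For every fibration $\pi:M\to B$ in oriented circles and every complex line bundle $L$ on $M$,
$$
2\,[\Det(L)]=\pi_*\bigl(c_1(L)\cup c_1(L)\bigr)\quad\text{in }H^3(B,\Z).
$$
In particular, $12\,[\Det(L)]=6\,\pi_*(c_1(L)\cup c_1(L))$.
\end{Th}

\begin{proof}
By Lemma~\ref{lem-reduction} we may assume that $M$ and $L$ are associated with a principal $K$-bundle. The class
$$
\Delta=2\,[\Det(L)]-\pi_*\bigl(c_1(L)^2\bigr)
$$
makes sense for topological principal $K$-bundles and commutes with pullback. So it suffices to prove that $\Delta=0$ for the universal bundle. For any $K$-bundle, let ${\bf n}\in H^1(B)$ be the class of the exponents $n_{\alpha\beta}$ of its transition functions.

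\emph{Step 1: bundles with structure group $K_0$.}
Here $M=S^1\times B$ and $\psi_{\alpha\beta}=c_{\alpha\beta}z^{n_{\alpha\beta}}$. Put ${\bf c}=[c_{\alpha\beta}]\in H^1(B,\oo^*)$ and $x=\delta{\bf c}$. For the lifts $\tilde\psi_{\alpha\beta}=\sigma(c_{\alpha\beta})\tilde z^{n_{\alpha\beta}}$, formula~\eqref{constants} gives
$$
\tilde\psi_{\alpha\beta}\,\tilde\psi_{\beta\gamma}\,\tilde\psi_{\alpha\gamma}^{-1}=c_{\beta\gamma}^{-n_{\alpha\beta}} .
$$
By~\eqref{Leibniz}, $[\Det(L)]=\delta(-{\bf n}\cup{\bf c})={\bf n}\cup x$.

Omitting $\pi^*$ from the notation, the class of $L$ in $H^1(M,\oo^*)$ is ${\bf c}+z\cup{\bf n}$. The class $\delta z$ comes from $S^1$, so its square is zero. Hence
$$
c_1(L)=x+\delta z\cup{\bf n},\qquad c_1(L)^2=x^2+2\,\delta z\cup{\bf n}\cup x .
$$
By~\eqref{Gysin-sign} we conclude that
\begin{equation}\label{product-case}
\pi_*c_1(L)={\bf n}\qquad\text{and}\qquad\Delta=0 .
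\end{equation}

\emph{Step 2: the universal bundle.}
Let $B=BK$ be a CW classifying space and $M=EK/K_0$ the associated circle bundle. The pullback of the universal $K$-bundle to $M$ reduces to $K_0$. So $\pi^*\Delta=0$ by Step~1, and it remains to show that $\pi^*$ is injective on $H^3(BK)$.

The group $H^1(BK)={\rm Hom}(\pi_0(K),\Z)$ is generated by ${\bf n}$ and maps isomorphically to $H^1(BK_0)$. So the first equality in~\eqref{product-case} holds over $BK$ too. Thus the first map in the exact Gysin sequence
$$
H^2(M)\xrightarrow{\ \pi_*\ }H^1(BK)\longrightarrow H^3(BK)\xrightarrow{\ \pi^*\ }H^3(M)
$$
is surjective. Then the second map is zero, and the third is injective.
\end{proof}

\end{document}
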